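\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Nn}{\mathcal N^{\rm naive}}
\newcommand{\LT}{\mathcal L}
\newcommand{\mX}{\mathbb X}
\newcommand{\mM}{\mathbb M}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\BO}{\breve O_F}
\newcommand{\sF}{\mathsf F}
\newcommand{\dF}{\dot{\mathsf F}}
\newcommand{\sV}{\mathsf V}
\newcommand{\ds}{\dot\sigma}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
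\newcommand{\ph}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Norm forms and the Drinfeld $p$-adic half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudla and Rapoport described the formal Drinfeld half-plane by polarized formal modules with multiplication by a quadratic extension. We extend their theorem to the half-space of any dimension $d-1$, over any $p$-adic field $F$. The polarization is replaced by a form of degree $d$, and the quadratic extension by an extension $E/F$ of degree $d$. The resulting moduli problem is represented by the half-space, except precisely when $E/F$ is totally ramified and $p$ divides $d$. An anisotropy condition on the form removes this exception, and also makes the action of $E$ unnecessary.
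\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$. We write $O_F$ for its integers, $\pi$ for a uniformizer, and $k=\mathbb F_q$ for its residue field. Let $\breve F$ be the completed maximal unramified extension, with integers $\BO$, residue field $\bar k$ and relative Frobenius $\sigma$. For $d\geq 2$, the Drinfeld half-space is the complement of the $F$-rational hyperplanes in $\mathbb P^{d-1}_F$. Let $\breve\Omega^d_F$ be its Deligne formal model over $\BO$. It is a connected $\pi$-adic formal scheme with semi-stable reduction, of relative dimension $d-1$.

Let $D$ be the central division algebra over $F$ of invariant $1/d$. Its maximal order is $O_D=O_{F_d}[\Pi]$, where $F_d/F$ is unramified of degree $d$, $\Pi^d=\pi$, and $\Pi a=\sigma(a)\Pi$ for $a\in F_d$. Let ${\rm Nilp}$ be the category of locally noetherian $\BO$-schemes on which $\pi$ is locally nilpotent. (These test schemes determine a locally noetherian formal scheme.) By Drinfeld's theorem \cite{D}, \cite[Thm.~3.72]{RZ}, $\breve\Omega^d_F$ represents the functor $\M$ on ${\rm Nilp}$ which classifies triples $(X,\iota_D,\varrho)$. Here $(X,\iota_D)$ is a special formal $O_D$-module of $F$-height $d^2$ over $S$, and
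\begin{equation}\label{framing}
\varrho:X\times_S\bar S\longrightarrow\mX\times_{\Spec\bar k}\bar S,\qquad \bar S=S\otimes_{\BO}\bar k,
\end{equation}
is an $O_D$-linear quasi-isogeny of height zero to a fixed such module $\mX$.

For $d=2$, Kudla and Rapoport \cite[Thm.~1.2]{KR} proved that the action of $O_D$ can be exchanged for a polarization together with an action of the integers of a quadratic extension $E$, provided that $p\neq2$ or $E/F$ is unramified. Kirch \cite{K} treated the ramified $2$-adic case, by imposing a \emph{straightening condition} which involves a second polarization. Variants in which the action of $O_F$ is not strict are studied in \cite{KRZ} and \cite[Lecture 25]{SW}, and, for all $d$ but retaining the action of $O_D$, in \cite{RZ2}. The polarized descriptions come from the exceptional isomorphism between ${\rm SL}_2$ and ${\rm SU}_2$, and \cite{KR}, \cite{K} and \cite{KRZ} all point out that this confines them to the half-plane.

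Our starting point is that the hermitian form in \cite{KR} is essentially the reduced norm of the quaternion algebra, and that the reduced norm exists for every $d$. A polarization of a formal $O_F$-module $X$ is a bilinear form on its display which is compatible with Frobenius. In the same way, a \emph{form of degree $d$} on $X$ is a homogeneous polynomial of degree $d$ on its display which is compatible with Frobenius, cf.\ Definition~\ref{defform}. Over a perfect field it is a polynomial $\nu$ on the Dieudonn\'e module with $\nu(\sF x)=\pi^{d-1}\sigma(\nu(x))$. The Dieudonn\'e module of $\mX$ is an order in ${\rm M}_d(\breve F)$, and a unit multiple $\nu_\mX$ of the determinant is such a form.

Let $X$ be a formal $O_F$-module of dimension $d$ and $F$-height $d^2$ over $S$. A \emph{norm structure} on $X$ consists of a form $\nu$ of degree $d$ on $X$ and an isogeny of formal $O_F$-modules $\ph:X'\to X$, of $F$-height $d$ and with kernel killed by $\pi$, subject to two conditions.
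\begin{enumerate}
\item[($\nu$.a)] At no geometric point of $S$ is $\nu$ divisible by $\pi$.
\item[($\nu$.b)] There is a form $\mu$ of degree $d$ on $X\times X'$ with $\nu(x+\ph y)-\nu(x)=\pi\mu(x,y)$.
\end{enumerate}
Thus $\nu$ modulo $\pi$ is a non-zero form in only $d$ of the $d^2$ variables. This takes the place of the conditions on the kernel of the polarization in \cite{KR}. Let $\Nn(S)$ be the set of isomorphism classes of quadruples $(X,\nu,\ph,\varrho)$, where $(\nu,\ph)$ is a norm structure and $\varrho$ is an $O_F$-linear quasi-isogeny \eqref{framing} of height zero, such that $\nu=\varrho^*\nu_\mX$ at all geometric points of $S$. We derive two moduli problems from $\Nn$.

First, let $E/F$ be a field extension of degree $d$, embedded in $D$. We choose $F_d$ so that it contains the maximal unramified subextension of $E$. Let $\N_E$ classify points of $\Nn$ together with an action $\iota$ of $O_E$ on $X$, such that $\varrho$ is $O_E$-linear and the Kottwitz condition holds:
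\begin{equation}\label{kottwitz}
\det\big(T-\iota(\alpha)\mid\Lie X\big)=\Nm_{E/F}(T-\alpha),\qquad\alpha\in O_E.
\end{equation}
If $E/F$ is totally ramified, with uniformizer $\varpi$, we also require that $\ph:X'\to X$ be isomorphic to $\iota(\varpi):X\to X$. Since $\varrho$ determines $\iota$, the functor $\N_E$ is a subfunctor of $\Nn$.

The second moduli problem involves no endomorphisms. Let $\LT$ be the Lubin--Tate module of height one, and put $G=\Ker\ph$. As explained in section~\ref{aniso}, a norm structure induces a morphism of finite $S$-schemes $\bar\nu:G\to\LT[\pi]$. For a finite locally free group scheme $H$, let $H^\times$ be the subscheme of \emph{non-null} sections of Kottwitz and Wake \cite{KW}; it is cut out by the annihilator of the augmentation ideal. We call the norm structure \emph{anisotropic} if
\begin{equation}\label{anisotropic}
\bar\nu^{-1}\big(\LT[\pi]^\times\big)=G^\times ,
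\end{equation}
and we denote by $\N\subset\Nn$ the subfunctor defined by this condition.

The following statement plays the role which Drinfeld's existence theorem for polarizations \cite[Prop.~1.1]{KR} plays for $d=2$.

\begin{prop}\label{exist}
Let $(X,\iota_D,\varrho)\in\M(S)$.

\noindent a) There is a unique form $\nu_X$ on $X$ which equals $\varrho^*\nu_\mX$ at all geometric points, and $(\nu_X,\iota_D(\Pi))$ is a norm structure.

\noindent b) This norm structure is anisotropic.
\end{prop}

We therefore have a morphism $\eta:\M\to\N$. Restricting $\iota_D$ to $O_E$ gives a morphism $\eta_E:\M\to\N_E$. Indeed, since $\M$ is flat, \eqref{kottwitz} can be checked in characteristic zero, where $\Lie X$ is the standard representation of $D$; and in the totally ramified case $\varpi\in\Pi O_D^\times$.

\begin{thm}\label{main}
Let $d\geq2$, and let $p$ be any prime.

\noindent (i) The morphism $\eta:\M\to\N$ is an isomorphism.

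\noindent (ii) Let $[E:F]=d$. The morphism $\eta_E:\M\to\N_E$ is an isomorphism if and only if $E/F$ is not totally ramified or $p\nmid d$.
\end{thm}

The group ${\rm SL}_d(F)$ acts on $\mX$ by $O_D$-linear quasi-isogenies preserving $\nu_\mX$. It therefore acts on all these functors by changing $\varrho$, and $\eta$ and $\eta_E$ are equivariant.

\begin{coro}
The functor $\N$ is represented by $\breve\Omega^d_F$. For every extension $E/F$ of degree $d$, so is the anisotropic part $\N_E\cap\N$ of $\N_E$, and this is all of $\N_E$ unless $E/F$ is totally ramified and $p\mid d$.
\end{coro}

For $d=2$, part (ii) contains the theorem of Kudla and Rapoport, with exactly their hypothesis, cf.\ section~\ref{concl}. In Kirch's case, part (i) gives a description by a single quadratic form. For $d\geq3$ our moduli problems are not of PEL type. The relevant group is the group $(E^\times\times D^\times)/F^\times$ of $E$-linear similitudes of the reduced norm, whose adjoint group is that of $D^\times$. There are general comparison theorems for integral local Shimura varieties with the same adjoint datum \cite{PR}. They concern $v$-sheaves and their normal flat models, and do not decide whether a given moduli functor is flat. We do not use them.

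Our proof differs from that of \cite{KR}. We show that $\Nn$ and $\M$ have the same geometric points, by means of Gerstenhaber's theorem on spaces of nilpotent matrices. We then determine the possible extra tangent directions of $\Nn$. These two results are stated in section~\ref{caseE} and proved in section~\ref{proofs}. The extra directions are excluded by the action of $O_E$ in section~\ref{caseE}, and by anisotropy in section~\ref{aniso}.

\medskip

{\bf Notation.} We write $W=W_{O_F}$ for the relative Witt vectors, with Frobenius $\sigma$ and Verschiebung $V$. We put $I=I(R)=VW(R)$ and $\ds=V^{-1}:I\to W(R)$, so that $\sigma=\pi\ds$ on $I$. Displays and Dieudonn\'e modules are covariant and relative to $O_F$, and formal modules are $\pi$-divisible. A polynomial on a module $P$ is an element of $\Sym(P^\vee)$; vanishing and divisibility refer to its coefficients. The letter $\kappa$ denotes an algebraically closed extension of $\bar k$.

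Let $u_0,\dots,u_{d-1}$ be the standard basis of $\breve F^d$, and put $u_{i+d}=\pi u_i$ for $i\in\mZ$. Embed $D$ in ${\rm M}_d(\breve F)$ by $\Pi u_i=u_{i+1}$ and $a\cdot u_i=\sigma^{-i}(a)u_i$ for $a\in F_d$. Let $e_{ij}$ be the matrix which sends $u_j$ to $u_i$ and kills $u_{j'}$ for $j'\not\equiv j \bmod d$. Then
$$e_{i+d,j+d}=e_{ij},\qquad e_{i+d,j}=\pi e_{ij},\qquad\Pi e_{ij}=e_{i+1,j}.$$
We take for $\mX$ the formal module whose Dieudonn\'e module is the Iwahori order $\mM=\sum_{i\geq j}\BO e_{ij}$, with $\sV=\Pi\sigma^{-1}$ and with $O_D$ acting from the left. The eigenspaces of $O_{F_d}$ are the rows, indexed by $i\in\mZ/d$. We put $\nu_\mX=\delta\cdot\det$, where $\delta\in\BO^\times$ satisfies $\sigma(\delta)=(-1)^{d-1}\delta$. Sums and products over row indices are always taken modulo $d$.

\section{Forms on formal $O_F$-modules}\label{forms}

Let $R$ be an $O_F$-algebra in which $\pi$ is nilpotent. Formal $O_F$-modules over $R$ are equivalent to nilpotent displays $(P,Q,\sF,\dF)$ over $W(R)$, with $\Lie X=P/Q$, by \cite[Thm.~1.1]{ACZ}; for $F=\mathbb Q_p$ this is the theorem of Zink \cite{Z} and Lau. The display of $\LT$ is $(W(R),I,\sigma,\ds)$. Choose a normal decomposition $P=T\oplus L$, $Q=IT\oplus L$. The linearization of $\sF|_T\oplus\dF|_L$ is an isomorphism $\Phi:\sigma^*T\oplus\sigma^*L\to P$. Nilpotence means that some iterate $P\to(\sigma^n)^*P$ of
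$$\Psi={\rm pr}_{\sigma^*L}\circ\Phi^{-1}:P\longrightarrow\sigma^*P$$
vanishes modulo $I+\pi W(R)$.

\begin{defn}\label{defform}
Write $\nu\in\Sym^d(P^\vee)$ as $\sum_j\nu_j$, where $\nu_j$ has degree $j$ on $T$ and degree $d-j$ on $L$. Then $\nu$ is a \emph{form of degree $d$} on $X$ if $\nu_0$ has coefficients in $I$ and
\begin{equation}\label{formeq}
\nu\circ\Phi=\ds(\nu_0)+\sum_{j\geq1}\pi^{j-1}\sigma(\nu_j).
\end{equation}
\end{defn}

This is the polynomial version of the bilinear forms of \cite{Z} and the multilinear forms of \cite{H}. Suppose that a homomorphism $f$ of displays has block matrix $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$. Then $b$ has entries in $I$, and $f\circ\Phi'=\Phi\circ\left(\begin{smallmatrix}\sigma a&\ds b\\\pi\sigma c&\sigma e\end{smallmatrix}\right)$. Substituting this in \eqref{formeq} and using $\sigma=\pi\ds$ on $I$, one sees that $\nu\circ f$ is again a form. In particular, the definition does not depend on the normal decomposition. It is compatible with base change, and so extends to schemes. A form satisfies
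\begin{equation}\label{pointwise}
\nu(x)\in I,\qquad\nu(\dF x)=\ds(\nu(x)),\qquad x\in Q.
\end{equation}
By passage to the limit, the definition also applies to $\pi$-adic rings. If $W(R)$ has no $\pi$-torsion, a polynomial $\nu$ is a form if and only if it vanishes on the Hodge filtration $Q/IP\subset P/IP$ and $\nu\circ\sF=\pi^{d-1}\sigma(\nu)$.

Let $J\subset R$ be an ideal with $J^2=\pi J=0$, equipped with $O_F$-divided powers, for instance the trivial ones. Then $\ds$ extends to a $\sigma$-linear map on $I+W(J)$ which preserves $W(J)$, cf.\ \cite[\S3]{ACZ}. We speak of a \emph{relative form} if in Definition~\ref{defform} the coefficients of $\nu_0$ are only required to lie in $I+W(J)$. The next argument is adapted from the proof of \cite[Thm.~44]{Z}.

\begin{lemma}\label{rigid}
(i) A relative form with coefficients in $W(J)$ is zero.

\noindent (ii) If $R$ is noetherian, a form which vanishes at all geometric points of $\Spec R$ is zero.
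\end{lemma}

\begin{proof}
The ideal $W(J)$ is killed by $\sigma$, by $\pi$ and by $I$. So in (i), equation \eqref{formeq} reads $\nu=\ds(\nu)\circ\Psi$. Hence $\nu$ is the composite of $\ds^n(\nu)$ with the $n$-th iterate of $\Psi$, and this is zero for large $n$.

In (ii), the form vanishes modulo the nilradical $\fn$, which contains $\pi$. Now apply (i) successively to the ideals $\fn^m/\fn^{m+1}$.
\end{proof}

Thus identities between forms can be checked at geometric points, and a form killed by $\pi$ is zero. In particular, $\mu$ in ($\nu$.b) is unique.

\begin{lemma}\label{GM}
Let $X$ be a formal $O_F$-module over $\kappa$ with Dieudonn\'e module $M$. Let $A$ be the ring of dual numbers $\kappa[\eps]$, or $W(\kappa)/\pi^2$. Deformations of $X$ to $A$ correspond to direct summands $\Fil\subset M\otimes A$ lifting $\sV M/\pi M$, and a homomorphism lifts if and only if it respects these summands. A form on $X$ lifts if and only if it vanishes on $\Fil$.
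\end{lemma}

\begin{proof}
Let $J$ be the maximal ideal of $A$. Give it the trivial divided powers in the first case, and those induced from $W(\kappa)$ in the second. In both cases $\ds(\pi)=1$, so the natural map $W(\kappa)\to W(A)$ commutes with $\sigma$ and $\ds$. The statements on deformations and homomorphisms are the crystalline deformation theory of nilpotent displays, \cite[\S2.2]{Z}, \cite[\S3]{ACZ}. Explicitly, the deformation has $P=M\otimes W(A)$, its $Q$ is the preimage of $\Fil$, and $\sF$, $\dF$ are obtained by extension of scalars, using the extended $\ds$.

If $\nu$ is a form on $X$, then $\nu\otimes1$ is a relative form on $P$. By Lemma~\ref{rigid}(i) it is the only one which lifts $\nu$. It is a form exactly when its restriction to $L$ has coefficients in $I(A)$, that is, when it vanishes on $\Fil$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}, a)]
Uniqueness follows from Lemma~\ref{rigid}. It is therefore enough to treat the universal object over small affine open subsets $\Spf R$ of $\M$. Then $R$ and $W(R)$ have no $\pi$-torsion, and $\bar R=R/\pi$ is reduced.

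Let $P=\bigoplus P_i$ be the decomposition of the display under $O_{F_d}$. Consider the Dieudonn\'e module $M=\bigoplus M_i$ at a geometric point. All $M_i/\sV M_{i-1}$ have length one, and $\Pi$ commutes with $\sV$. Hence all $M_i/\Pi M_{i-1}$ have the same length, which is one because $\Pi^d=\pi$. By Nakayama's lemma, after shrinking $\Spf R$ there are $f_j\in P_j$ such that the $\Pi^nf_j$, $0\leq n<d$, form a basis of $P$. We obtain an $O_D$-linear identification
\begin{equation}\label{basis}
\mM\otimes W(R)\simeq P,\qquad e_{ij}\longmapsto\Pi^{i-j}f_j .
\end{equation}

The $\sigma$-linear operator $\pi^{-1}\Pi\sF$ on $P[1/\pi]$ preserves the rows and commutes with $\Pi$. So it has the form $x\mapsto\sigma(x)g$ for a matrix $g$. Since $P_i/Q_i$ has rank one, the determinant of $\sF:P_i\to P_{i-1}$ is $\pi^{d-1}$ times a unit. Hence $\det g$ is a unit, and
$$\det\circ\,\sF=\pi^{d-1}u\cdot\sigma(\det),\qquad u\in W(R)^\times .$$

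Over $\bar R$, the framing is right multiplication by a matrix. Thus $\varrho^*\nu_\mX=\bar w\cdot\det$, where $\bar w\in W(\bar R)[1/\pi]$ satisfies $\bar w=u^{-1}\sigma(\bar w)$. As $\varrho$ has height zero, $\bar w$ is a unit at each geometric point, so it lies in $W(\bar R^{\rm perf})^\times$. For large $n$ we have $V^n\sigma^n(\bar w)=\pi^n\bar w\in W(\bar R)$, and therefore $\sigma^n(\bar w)\in W(\bar R)$. Iterating the equation for $\bar w$ gives $\bar w\in W(\bar R)^\times$.

Now lift $\bar w$ to $W(R)$ and iterate the map $w\mapsto u^{-1}\sigma(w)$. Since $\sigma W(\pi^nR)\subset W(\pi^{n+1}R)$ for $n\geq1$, the iterates converge to a unit $w$ which lifts $\bar w$ and satisfies $uw=\sigma(w)$. Put
$$\nu_X=w\cdot\det,\qquad\mu(x,y)=\pi^{-1}\big(\nu_X(x+\Pi y)-\nu_X(x)\big).$$
Modulo $\pi$, the determinant on $\mM$ is the product of the diagonal entries. Hence $\mu$ has integral coefficients, and ($\nu$.a) holds. Both polynomials satisfy the required identity with $\sF$. After inverting $\pi$, the Hodge filtration is a left ideal of ${\rm M}_d(R[1/\pi])$ which is a direct summand of corank $d$, so the determinant vanishes on it. As $R$ has no $\pi$-torsion, $\nu_X$ and $\mu$ vanish on the Hodge filtrations of $X$ and of $X\times X$. They are therefore forms.
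\end{proof}

\section{The case of an $O_E$-action}\label{caseE}

Since $\varrho$ determines $\iota_D$, we may now regard $\M$ as a subfunctor of $\Nn$. Both parts of Theorem~\ref{main} rest on the next two propositions, whose proofs are postponed to section~\ref{proofs}.

\begin{prop}\label{points}
For every $\kappa$ we have $\M(\kappa)=\Nn(\kappa)$.
\end{prop}

To state the second, fix $\xi\in\M(\kappa)$, with Dieudonn\'e module $M=\bigoplus M_i$. The Dieudonn\'e module of $X'$ is $M'=\Pi M$. Following Drinfeld, call $i\in\mZ$ \emph{critical} if $\Pi M_{i-1}=\sV M_{i-1}$, that is, if $\Pi:(\Lie X)_{i-1}\to(\Lie X)_i$ is zero. The set $\Gamma$ of critical indices is $d$-periodic, and it is non-empty because $\Pi^d=\pi$. Let $s$ be its cardinality modulo $d$, and let $c(i)$ be the largest critical index $\leq i$. For $c\in\Gamma$, let $c^-<c<c^+$ be its neighbours in $\Gamma$.

In \eqref{basis} we may take any $f_j\in M_j\smallsetminus\Pi M_{j-1}$. For $j\notin\Gamma$, we choose $f_j\in\sV M_{j-1}$. Then $e_{ij}\in\sV M$ whenever $j\leq i$ and $j\neq c(i)$, and $\nu$ is a unit multiple of $\det$. Write elements of $M$ and $M'$ as
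$$x=\sum_{0\leq i-j\leq d-1}x_{ij}e_{ij},\qquad y=\sum_{1\leq i-j\leq d}y_{ij}e_{ij}.$$
The Hodge filtrations are
$$H=\{x_{i,c(i)}=0\ \ \forall i\}\subset M/\pi M,\qquad H'=\{y_{i,c(i-1)}=0\ \ \forall i\}\subset M'/\pi M'.$$
By Lemma~\ref{GM}, a deformation of $(X,X')$ to $\kappa[\eps]$ is given by linear forms $\ell_i$ on $H$ and $\ell'_i$ on $H'$, for $i\in\mZ/d$, through the equations
\begin{equation}\label{fil}
\Fil=\{x_{i,c(i)}=\eps\ell_i(x)\ \ \forall i\},\qquad\Fil'=\{y_{i,c(i-1)}=\eps\ell'_i(y)\ \ \forall i\}.
\end{equation}
If $r$ and $r+1$ are both critical, let $\beta_r$ be the deformation with
\begin{equation}\label{beta}
\ell_r(x)=x_{r+1,r},\qquad\ell'_r(y)=y_{r+1,r^-},\qquad\ell_i=\ell'_i=0\quad(i\not\equiv r).
\end{equation}
For a subfunctor $\N'\subset\Nn$ containing $\xi$, let $\ft(\N')$ be the set of lifts of $\xi$ to $\N'(\kappa[\eps])$.

\begin{prop}\label{tangent}
(i) If $s\geq2$, then $\xi$ does not lift to $\Nn(W(\kappa)/\pi^2)$.

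\noindent (ii) The dimension of $\ft(\M)$ is $d$ if $s\geq2$, and $d-1$ if $s=1$. Moreover,
$$\ft(\Nn)\subset\ft(\M)\oplus\bigoplus_{r:\ r,\,r+1\in\Gamma}\kappa\beta_r .$$
\end{prop}

\begin{coro}\label{criterion}
Let $\M\subset\N'\subset\Nn$ be a subfunctor. Assume that, at every geometric point $\xi$, the deformation functor of $\N'$ is closed in that of $\Nn$. Then $\ft(\N')$ is a vector subspace of $\ft(\Nn)$. If it equals $\ft(\M)$ for every $\xi$, then $\N'=\M$.
\end{coro}

\begin{proof}
The deformation functor of $\Nn$ at $\xi$ classifies the deformations of $(X,X')$ to which $\ph$, $\pi\ph^{-1}$, $\nu$ and $\mu$ lift. These lifts are unique, and $W$ commutes with fibre products of rings. Hence this functor commutes with fibre products of Artin local $W(\kappa)$-algebras along surjections, and it is pro-representable by \cite{S}. So the deformation functor of $\N'$ is pro-represented by a complete noetherian local ring $R'$. The deformation ring $R$ of $\M$ is a quotient of $R'$, and $\dim R=d$.

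Suppose that $\ft(\N')=\ft(\M)$. If $s=1$, the embedding dimension of $R'$ is at most $(d-1)+1$. If $s\geq2$, then $\pi\in\mathfrak m_{R'}^2$ by Proposition~\ref{tangent}(i), so the embedding dimension is $d$. In either case $R'$ must be regular of dimension $d$, and $R'=R$. Together with Proposition~\ref{points}, this gives $\N'(A)=\M(A)$ for every Artin local $\BO$-algebra $A$ with algebraically closed residue field.

Finally, let $(X,\nu,\ph,\varrho)\in\N'(S)$. Consider the conditions that $\varrho^{-1}O_D\varrho$ consist of endomorphisms of $X$ and that $(\varrho^{-1}\Pi\varrho)^{-1}\circ\ph$ be an isomorphism. By \cite[Prop.~2.9]{RZ} they define a closed subscheme of $S$. Every morphism $\Spec A\to S$, with $A$ as above, factors through it. Since $S$ is locally noetherian, it is all of $S$. The resulting action of $O_D$ is special, as this can be seen at geometric points, and $\nu=\nu_X$ by Lemma~\ref{rigid}.
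\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The conditions which define $\N_E$ in $\Nn$ are closed. By Corollary~\ref{criterion}, to prove that $\eta_E$ is an isomorphism we must show that a vector $v=\sum b_r\beta_r$ in $\ft(\N_E)$ is zero. Here we put $b_r=0$ unless $r,r+1\in\Gamma$.

\smallskip

\noindent\emph{a) $E/F$ is not totally ramified.} Choose a unit $\zeta\in O_E\cap F_d$ whose residue class is not in $k$. It acts on row $i$ by $\sigma^{-i}(\zeta)$. So it multiplies $\beta_r$ by the residue class of $\sigma^{-r}(\zeta)/\sigma^{-r-1}(\zeta)$, which is not $1$. Since $\zeta$ preserves $\Fil$, all $b_r$ vanish.

\smallskip

\noindent\emph{b) $E/F$ is totally ramified and $p\nmid d$.} Now $\Fil'=\varpi\Fil$. There are units $a_i$ such that $\varpi e_{ij}$ is the sum of $a_{i+1}e_{i+1,j}$ and a combination of the $e_{i'j}$ with $i'>i+1$. Suppose that $b_r\neq0$. Then $x=e_{r+1,r}+\eps b_re_{rr}$ lies in $\Fil$. So $y=\varpi x$ satisfies the equation $y_{r+1,r}=\eps b_{r+1}y_{r+2,r}$ of $\Fil'$, which says that
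$$b_ra_{r+1}=b_{r+1}a_{r+2}.$$
Hence $b_{r+1}\neq0$. By induction all indices are critical, and $b=b_ra_{r+1}\neq0$ is independent of $r$. The $e_{rr}$ form a basis of the Lie algebra of the deformation, in which $e_{r+1,r}=-\eps b_re_{rr}$ and $e_{ir}=0$ for $i>r+1$. So $\varpi$ acts on it by the scalar $-\eps b$. Since the trace of $\varpi$ over $F$ is divisible by $\pi$, condition \eqref{kottwitz} gives $db=0$. This is a contradiction.

\smallskip

\noindent\emph{c) $E/F$ is totally ramified and $p\mid d$.} We construct a point of $\N_E$ outside $\M$. The module $\mM$ is free of rank $d$ over $O_E\otimes_{O_F}\BO$, and $\sV\mM=\varpi\mM$. Hence
$$\Fil=(\varpi-\eps)\big(\mM\otimes\bar k[\eps]\big)$$
defines a deformation $X$ of $\mX$ with an action $\iota$ of $O_E$, and $\varpi$ acts on $\Lie X$ by the scalar $\eps$. Condition \eqref{kottwitz} holds, because $(T-a-a'\eps)^d=(T-a)^d$ for $a,a'\in\bar k$.

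Take $X'=X$ and $\ph=\iota(\varpi)$. The identities $\nu(\alpha x)=\Nm(\alpha)\nu(x)$ and $\mu(\alpha x,\alpha y)=\Nm(\alpha)\mu(x,y)$ are polynomial identities in $\alpha\in O_E\otimes\BO$, and $\Nm(\varpi-\eps)=\pm\eps^d=0$. So $\nu$ and $\mu$ lift by Lemma~\ref{GM}, and we obtain a point of $\N_E(\bar k[\eps])$.

On the Lie algebra of a deformation of $\mX$ in $\M(\bar k[\eps])$, on the other hand, $\Pi$ acts by a multiple of $\eps$, so $\Pi^2$ acts by zero. Then $\varpi$ is homogeneous of degree one for the $\mZ/d$-grading, and cannot be a non-zero scalar. Thus our point is not in $\M$.
\end{proof}

\section{The case of an anisotropic form}\label{aniso}

We begin by defining $\bar\nu$. For a nilpotent $R$-algebra $\fn$, let $\widehat W(\fn)\subset W(R\oplus\fn)$ be the ideal of Witt vectors with coordinates in $\fn$, almost all zero. Put $\widehat P=\widehat W(\fn)\otimes P$ and $\widehat Q=\widehat P\cap Q_{R\oplus\fn}$. The formal module attached to a display is given by the exact sequence
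$$0\longrightarrow\widehat Q\xrightarrow{\ \dF-1\ }\widehat P\longrightarrow X(\fn)\longrightarrow0,$$
cf.\ \cite[Thm.~81]{Z}, \cite[\S2]{ACZ}. So a point $g\in G(\fn)$ is represented by a pair $(x,y)\in\widehat Q\times\widehat P'$ with $x+\ph y=\dF x$. We set
\begin{equation}\label{nubar}
\bar\nu(g)=\text{the class of }\mu(x,y)\in\widehat W(\fn)\text{ in }\LT(\fn).
\end{equation}

Any other representative of $g$ is $(x+\ph z,\,y+\dF z-z)$ with $z\in\widehat Q'$. By Lemma~\ref{rigid} we have the identity $\mu(x,y+y')=\mu(x,y)+\mu(x+\ph y,y')$. Applying it to $\mu(x,y+\dF z)$ in two ways, and using \eqref{pointwise}, we get
$$\mu(x+\ph z,\,y+\dF z-z)-\mu(x,y)=\mu(\dF x,\dF z)-\mu(x,z)=(\ds-1)\mu(x,z).$$
Thus \eqref{nubar} is well defined. It lies in $\LT[\pi]$, because $\pi\mu(x,y)=\nu(\dF x)-\nu(x)=(\ds-1)\nu(x)$. This defines $\bar\nu:G\to\LT[\pi]$, compatibly with base change, and $\bar\nu(0)=0$.

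Let $J_G$ be the ideal of $G^\times$. It is locally a direct summand of $\mathcal O_G$ of rank one, and its formation commutes with base change \cite[\S\S2--3]{KW}. Over a complete noetherian local ring it is given by a formula of Tate \cite[Prop.~2.1]{dSRS}: if, in coordinates, the isogeny is $\ph(t)=B(t)\,t$ for a square matrix $B(t)$ of power series, then
\begin{equation}\label{tate}
J_G=\big(\det B(t)\big).
\end{equation}
Note that $B(0)=\Lie\ph$. In particular, if $[\pi]_\LT(z)=z\gamma(z)$, then $\LT[\pi]^\times$ is defined by $\gamma$, and $\gamma(0)=\pi$. So \eqref{anisotropic} says that $h=\bar\nu^*\gamma$ generates $J_G$.

\begin{proof}[Proof of Proposition \ref{exist}, b)]
We first show that $\bar\nu\neq0$ for $\mX$. Let $\fn$ be the maximal ideal of $\bar k[t_1,\dots,t_d]/(t_1^2,\dots,t_d^2)$. Put $y=\sum[t_i]e_{i,i-1}\in\widehat W(\fn)\otimes\Pi\mM$ and $x=-y\in\widehat Q$. Then $\dF x=0=x+y$, so $(x,y)$ represents a point of $G$. We have $\mu(x,y)=[t]$, where $t$ is a non-zero multiple of $t_1\cdots t_d$. If the class of $[t]$ in $\LT(\fn)$ were zero, we would have $[t]=w-Vw$ with $w\in\widehat W(\fn)$. This forces $w=(t,t,t,\dots)$, which is impossible.

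Now let $\Spf R\subset\M$ be affine, open and connected, so that $R$ is a regular domain. Over $R[1/\pi]$ the groups $G=X[\Pi]$ and $\LT[\pi]$ are \'etale, and $O_D^\times$ acts transitively on the non-zero points in each geometric fibre of $G$. By \eqref{nubar}, $\bar\nu(\zeta g)=\Nrd(\zeta)\bar\nu(g)$ for $\zeta\in O_D^\times$. So, over $R[1/\pi]$, either $\bar\nu$ vanishes identically, or it vanishes only on the zero section. Since $\M$ is flat and connected, the first alternative would force $\bar\nu=0$ over all of $\M$, which we have just excluded.

Hence $h$ vanishes outside the zero section over $R[1/\pi]$. By flatness it annihilates the augmentation ideal, that is, $h\in J_G$. Finally $h(0)=\pi$, while the determinant of $\Pi$ on $\Lie X$ is $\pm\pi$. By \eqref{tate}, applied over the complete local rings of $R$, the function $h$ generates $J_G$.
\end{proof}

\begin{lemma}\label{isotropic}
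None of the vectors $\beta_r$ lies in $\ft(\N)$.
\end{lemma}

\begin{proof}
Suppose that $\beta_r$ defines a point $(X,\nu,\ph,\varrho)$ of $\Nn(\kappa[\eps])$. We shall find a subgroup $G_1\subset G$ on which $\bar\nu$ vanishes, and which is not contained in $G^\times$. Since $\gamma(0)=\pi=0$ in $\kappa[\eps]$, the zero section lies in $\LT[\pi]^\times$, so this violates \eqref{anisotropic}.

Let $M^1=\{x\in M\mid x_{rr}\equiv0\bmod\pi\}$, so that $M'\subset M^1\subset M$. We use coordinates $z_{ij}$ on $M^1$, for the basis obtained from that of $M$ by replacing $e_{rr}$ with $e_{r,r-d}$. As $r$ and $r+1$ are critical, we have $\sV M\subset M^1$, and $\sV M^1$ differs from $\sV M$ only in row $r+1$, where it equals $\Pi^2M_{r-1}$. Hence $M^1$ is a Dieudonn\'e module, and its Hodge filtration is given by
\begin{equation}\label{filone}
z_{i,c(i)}=0\quad(i\not\equiv r),\qquad z_{r+1,r}=0 .
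\end{equation}
Let $\Fil^1\subset M^1\otimes\kappa[\eps]$ be defined by the same equations, and let $X_1$ be the corresponding deformation. By \eqref{fil} and \eqref{beta}, $\Fil'$ maps into $\Fil^1$, and $\Fil^1$ maps into $\Fil$. So $\ph$ factors as
$$X'\xrightarrow{\ \ph_1\ }X_1\xrightarrow{\ \ph_2\ }X .$$
Put $G_1=\Ker\ph_1$.

The polynomial $\nu^1=\pi^{-1}\nu|_{M^1}$ is integral. In the expansion of the determinant, a term containing neither $z_{r+1,r+1}$ nor $z_{r+1,r}$ is divisible by $\pi^2$, cf.\ \eqref{expansion} below. Hence $\nu^1$ vanishes on $\Fil^1$ and lifts to a form on $X_1$. By Lemma~\ref{rigid},
$$\mu(\ph_2z,y)=\nu^1(z+\ph_1y)-\nu^1(z).$$
A point of $G_1$ is represented by a pair $(\ph_2z,y)$ with $z+\ph_1y=\dF z$. For such a pair the right-hand side is $(\ds-1)\nu^1(z)$. Thus $\bar\nu$ vanishes on $G_1$.

Write $\ph_n(t)=B_n(t)\,t$ for $n=1,2$. By \eqref{tate}, $J_G$ is generated by $\det B_2(\ph_1(t))\cdot\det B_1(t)$. Its image in $\mathcal O_{G_1}$ is therefore $\det(\Lie\ph_2)\cdot J_{G_1}$. Now $\Lie\ph_2$ sends the basis vector $e_{i,c(i)}$ to itself for $i\not\equiv r$, and sends $e_{r+1,r}$ to $-\eps e_{rr}$. So the image is $\eps J_{G_1}\neq0$, and $G_1\not\subset G^\times$.
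\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For deformations of $\xi\in\M(\kappa)$, the condition $h\in J_G$ is closed, and by Nakayama's lemma it implies that $h$ generates $J_G$. So Corollary~\ref{criterion} applies to $\N$.

The group $\mathbb F_{q^d}^\times\subset O_D^\times$ acts on $M$ and $M'$, and multiplies $\nu$ and $\mu$ by elements of $O_F^\times$. It therefore acts on $\ft(\Nn)$ and preserves $\ft(\N)$. It acts trivially on $\ft(\M)$, and on $\beta_r$ through the character $\zeta\mapsto\zeta^{(q-1)q^{-r-1}}$. These characters are non-trivial and pairwise distinct, because $1,q,\dots,q^{d-1}$ are non-zero and distinct modulo $(q^d-1)/(q-1)$. Hence $\ft(\N)$ is spanned by $\ft(\M)$ and by those $\beta_r$ which it contains. By Lemma~\ref{isotropic}, $\ft(\N)=\ft(\M)$.
\end{proof}

\section{Proofs of Propositions \ref{points} and \ref{tangent}}\label{proofs}

\subsection{Geometric points}
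Put $O=W(\kappa)$ and $K=O[1/\pi]$. A point of $\Nn(\kappa)$ gives Dieudonn\'e lattices $\pi M\subset M'\subset M$ in ${\rm M}_d(K)$ with the following properties.
\begin{enumerate}
\item[(a)] $M$ has the same volume as an Iwahori order, and $M/M'$ has length $d$.
\item[(b)] The polynomial $\det$ is integral on $M$ and is not divisible by $\pi$.
\item[(c)] $\det(x+y)\equiv\det(x)\bmod\pi$, as polynomials on $M\times M'$.
\end{enumerate}
We have to show that $M$ is stable under $O_D$ and special, and that $M'=\Pi M$. Since $\kappa$ is infinite, there is $x_0\in M$ whose determinant is a unit. The lattices $\Lambda=x_0^{-1}M$ and $\Lambda'=x_0^{-1}M'$ still satisfy (a)--(c), and $1\in\Lambda$.

\begin{lemma}
$\Lambda$ is an Iwahori order, and $\Lambda'$ is its radical.
\end{lemma}

\begin{proof}
We take duals with respect to $\tr(xy)$. In $\det(1+t_1x+t_2y)$, the coefficients of $t_1$, $t_2$ and $t_1t_2$ are $\tr x$, $\tr y$ and $\tr x\,\tr y-\tr(xy)$. By (b) and (c), it follows that $\Lambda\subset\pi^{-1}\Lambda'\subset\Lambda^\vee$. By (a), $\Lambda^\vee/\Lambda$ has the same length as for an Iwahori order, namely $d^2-d$. This is also the length of $\pi^{-1}\Lambda'/\Lambda$. Hence
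\begin{equation}\label{dual}
\Lambda^\vee=\pi^{-1}\Lambda' .
\end{equation}

The part of $\det(x+y)$ which is linear in $y$ is $\tr(\adj(x)y)$. By (c) and \eqref{dual}, the adjugate is thus a polynomial map $\Lambda\to\Lambda$ with integral coefficients. From
$$\adj(1-tx)=\det(1-tx)\,(1+tx+t^2x^2+\cdots)$$
we conclude that $x^2\in\Lambda$ for $x\in\Lambda$. Then also $xy+yx\in\Lambda$ for $x,y\in\Lambda$. So the algebra generated by $\Lambda$ is spanned by the ordered products of distinct elements of a basis of $\Lambda$. It is therefore an order, and lies in a maximal order $\Lambda_0\simeq{\rm M}_d(O)$.

Since $\Lambda_0$ is self-dual, \eqref{dual} gives $\pi\Lambda_0\subset\Lambda'\subset\Lambda\subset\Lambda_0$, and $\Lambda'/\pi\Lambda_0\simeq\Lambda^\vee/\Lambda_0$ has length $d(d-1)/2$. By (c), $\det(t+y)\equiv t^d$ for $y\in\Lambda'$. So $\Lambda'/\pi\Lambda_0$ is a linear space of nilpotent matrices in ${\rm M}_d(\kappa)$, of dimension $d(d-1)/2$. By Gerstenhaber's theorem \cite{G}, every such space is conjugate to the space of strictly triangular matrices. Hence $\Lambda'$ is the radical of an Iwahori order. That order is the dual of $\pi^{-1}\Lambda'$, which is $\Lambda$.
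\end{proof}

Let $\cdots\supset Y_j\supset Y_{j+1}\supset\cdots$ be the complete lattice chain in $K^d$ defined by $\Lambda$, and put $U_j=x_0Y_j$. Then
\begin{equation}\label{chains}
M=\{x\mid xY_j\subset U_j\ \ \forall j\},\qquad M'=\{x\mid xY_j\subset U_{j+1}\ \ \forall j\}.
\end{equation}
For any lattice $Y$ we have $MY=U_n$, where $n$ is maximal with $Y\subset Y_n$. Since $\sigma(Y_j)$ and $Y_j$ have the same volume, it follows that $M\sigma(Y_j)\supset U_j$. Let $v$ be the operator $\Pi\sigma^{-1}$ on $K^d$. Then
$$vU_j\subset v\big(M\sigma(Y_j)\big)=(\sV M)Y_j\subset MY_j=U_j .$$
The only $v$-stable lattices are the $\Pi^nO^d$. Indeed, let $n$ be maximal such that a given $v$-stable lattice lies in $\Pi^nO^d$. Applying powers of $v$, we see that it contains a generator of $\Pi^mO^d/\Pi^{m+1}O^d$ for every $m\geq n$.

After renumbering, we thus have $U_j=\Pi^jO^d$. By \eqref{chains}, $M$ is $O_D$-stable, $M'=\Pi M$, and each $M_i/\Pi M_{i-1}$ has length one. The lattice $\sV M_{i-1}=\Pi\sigma^{-1}(M_{i-1})$ has the same volume as $\Pi M_{i-1}$. So $M_i/\sV M_{i-1}$ also has length one, and $M$ is special. This proves Proposition~\ref{points}.\qed

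\subsection{First order deformations}
We return to the coordinates of section~\ref{caseE}. Expand the determinant of $z=\sum_{0\leq i-j\leq d}z_{ij}e_{ij}$ by rows. Its terms correspond to bijections $j:\mZ\to\mZ$ with $j(i+d)=j(i)+d$ and $i-d\leq j(i)\leq i$. The intervals $(j(i),i]$ cover every integer the same number $m$ of times, and the coefficient of the term is $\pm\pi^m$. For $m=0$, the bijection is the identity. For $m=1$, it is attached to a non-empty $d$-periodic subset $C\subset\mZ$: namely, $j_C(i)$ is the predecessor of $i$ in $C$ if $i\in C$, and $j_C(i)=i$ otherwise. Writing $|C|$ for the cardinality modulo $d$, we get
\begin{equation}\label{expansion}
\det z\equiv\prod_iz_{ii}+\pi\Delta(z)\mod\pi^2,\qquad\Delta(z)=\sum_{C\neq\emptyset}(-1)^{|C|-1}\prod_iz_{i,j_C(i)} .
\end{equation}
Up to a unit, therefore, $\nu(x)\equiv\prod x_{ii}$ and $\mu(x,y)\equiv\Delta(x+y)-\Delta(x)$ modulo $\pi$. Here $x+y$ is the array $(x_{ij}+y_{ij})$, with missing coordinates put equal to zero. We write $\Delta_{ij}=\partial\Delta/\partial z_{ij}$.

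Suppose that $s\geq2$. The element $x=\sum e_{i,j_\Gamma(i)}$ lies in $\sV M$ and has determinant $\pm\pi$. Two of its diagonal entries are zero, so the differential of $\det$ at $x$ is divisible by $\pi$. Hence $\det(x+\pi x')\equiv\pm\pi\bmod\pi^2$ for all $x'\in M$, and $\nu$ vanishes on no lift of $H$ to $M/\pi^2M$. By Lemma~\ref{GM}, this proves (i).

For (ii), let $\ft$ be the vector space of those $(\ell_i,\ell'_i)$ for which
\begin{equation}\label{conditions}
\ph(\Fil')\subset\Fil,\qquad\nu|_{\Fil}=0,\qquad\mu|_{\Fil\times\Fil'}=0 .
\end{equation}
It contains $\ft(\Nn)$. The conditions \eqref{conditions} are invariant under the torus $\mathbb G_m^d$ which rescales the rows. So $\ft$ is a sum of weight spaces,
$$\ft=\ft_0\oplus\bigoplus_{r\not\equiv i}\ft_{r,i}.$$
In $\ft_0$, each $\ell_r$ and $\ell'_r$ depends only on row $r$. In $\ft_{r,i}$, only $\ell=\ell_r$ and $\ell'=\ell'_r$ can be non-zero, and they depend only on row $i$.

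We shall use the test vectors
$$x^r=\sum_{i\not\equiv r}e_{i,j_C(i)}\in H,\qquad C=\Gamma\cup(r+d\mZ).$$
Since $j_C(r)=c(r-1)$, they satisfy
\begin{equation}\label{test}
\Delta(x^r+y)=\pm y_{r,c(r-1)}\qquad\text{for $y$ supported in row $r$.}
\end{equation}

\smallskip

\noindent\emph{The space $\ft_0$.} We claim that an element of $\ft_0$ is determined by the numbers $\ell_j(e_{jj})$ for $j\notin\Gamma$, together with, if $s\geq2$, the numbers $\ell_c(e_{c,c^-})$ for $c\in\Gamma$. Suppose that they all vanish.

For $c\in\Gamma$, the first condition in \eqref{conditions} gives $\ell_c(e_{cj})=0$ whenever $1\leq c-j\leq d-1$ and $j\neq c^-$. Hence $\ell_c=0$. It follows that every $x^r$ lies in $\Fil$. By \eqref{test} and the third condition, $\ell'_r=0$ for all $r$. For $r\notin\Gamma$, the first condition now gives $\ell_r(e_{rj})=0$ whenever $1\leq r-j\leq d-1$ and $j\neq c(r)$. So $\ell_r=0$, and the claim follows.

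Thus $\dim\ft_0\leq d$ if $s\geq2$, and $\dim\ft_0\leq d-1$ if $s=1$. On the other hand, $\ft(\M)\subset\ft_0$. The deformation ring of $\M$ has dimension $d$, and by (i) the square of its maximal ideal contains $\pi$ if $s\geq2$. So the reverse inequalities hold for $\dim\ft(\M)$. Hence $\ft(\M)=\ft_0$, with the asserted dimension.

\smallskip

\noindent\emph{The spaces $\ft_{r,i}$ for $r\notin\Gamma$.} Put $c=c(r)=c(r-1)$. The coefficient of $\eps$ in the third condition is
$$\big(\ell(x)+\ell'(y)\big)\,\Delta_{rc}(x+y)=\ell(x)\,\Delta_{rc}(x),\qquad x\in H,\ y\in H'.$$
Take $y=t\,e_{c^+,r}\in H'$. Then $\Delta_{rc}(x+y)=\Delta_{rc}(x)+t\,\Delta'(x)$, where both $\Delta_{rc}$ and $\Delta'$ take the value $\pm1$ at $x^r$. The coefficient of $t^2$ gives $\ell'(e_{c^+,r})=0$, and then the coefficient of $t$ gives $\ell=0$. The identity now shows that $\ell'=0$. So $\ft_{r,i}=0$.

\smallskip

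\noindent\emph{The spaces $\ft_{r,i}$ for $r\in\Gamma$.} Let $\Xi(x,y)$ be the part of $\Delta_{rr}(x+y)$ which is linear in $y$. The part of the third condition which is linear in $y$ reads
\begin{equation}\label{linear}
\ell(x)\,\Xi(x,y)+\ell'(y)\,\Delta_{r,r^-}(x)=0,\qquad x\in H,\ y\in H'.
\end{equation}
By \eqref{test}, $\Delta_{r,r^-}$ is not zero on $H$, so $\ell=0$ implies $\ell'=0$. If $s=1$, the second condition in \eqref{conditions} says that $\ell(x)\prod_{j\not\equiv r}x_{jj}=0$ on $H$, and so $\ft_{r,i}=0$.

Assume then that $s\geq2$ and $\ell\neq0$. By \eqref{linear}, the restriction of $\Xi$ to $H\times H'$ involves only row $i$ of $y$. In what follows, subsets $C$ are written modulo $d$. The subset $\Gamma\smallsetminus\{r\}$ contributes to this restriction a monomial containing $y_{r^+,r^-}$. If $r+1$ were not critical, the subset $(\Gamma\smallsetminus\{r\})\cup\{r+1\}$ would contribute a monomial containing $y_{r+1,r^-}$, which belongs to another row. Distinct subsets give distinct monomials, so there is no cancellation. Hence $r+1\in\Gamma$ and $i\equiv r+1$.

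On $H\times H'$ we have $x_{cc}=y_{c,c^-}=0$ for $c\in\Gamma$, and $x_{j,c(j)}=y_{j,c(j)}=0$ for $j\notin\Gamma$. Consequently only $C=\Gamma$ contributes to $\Delta_{r,r^-}$, and only $C=\Gamma\smallsetminus\{r\}$ contributes to $\Xi$. Explicitly,
$$\Delta_{r,r^-}=(-1)^{s-1}x_{r+1,r}\,\Theta,\qquad\Xi=(-1)^sy_{r+1,r^-}\,\Theta,\qquad\Theta=\prod_{c\in\Gamma\smallsetminus\{r,r+1\}}x_{c,c^-}\prod_{j\notin\Gamma}x_{jj}.$$
So \eqref{linear} becomes $\ell(x)\,y_{r+1,r^-}=\ell'(y)\,x_{r+1,r}$, and $(\ell,\ell')$ is a multiple of $\beta_r$. This proves Proposition~\ref{tangent}.\qed

\section{Concluding remarks}\label{concl}

\noindent a) \emph{The case $d=2$.} We explain how Theorem~\ref{main}(ii) yields \cite[Thm.~1.2]{KR}. As in that paper, choose $\Pi\in E$ if $E/F$ is ramified, in which case $p\neq2$. Let $b$ be the bilinear form attached to the quadratic form $\nu_\mX$. The pairing $b(\Pi^{-1}x,y)$ is alternating and perfect on $\mM$. It induces on $D$ the involution $a\mapsto\Pi a'\Pi^{-1}$, where $a'$ is the main involution. So it is Drinfeld's polarization \cite[Prop.~1.1]{KR}, up to $O_F^\times$. Accordingly, the polarization of the framing object in \cite{KR} is $b(\iota(\delta)x,y)$ if $E/F$ is unramified, and $b(\Pi^{-1}x,y)$ if $E/F$ is ramified.

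Let $(X,\iota,\lambda,\varrho)$ be a point of the moduli problem of \cite{KR}, scaled so that $\varrho$ respects the polarizations. Let $\langle\ ,\ \rangle$ be the pairing which $\lambda$ induces on the display. If $E/F$ is unramified, write $x=x_0+x_1$ according to the action of $O_E$, and put
$$\nu(x)=\delta^{-1}\langle x_0,x_1\rangle,\qquad\ph=\pi\lambda^{-1}:X^\vee\longrightarrow X .$$
Then ($\nu$.b) holds, because $\langle x,\ph y\rangle$ is $\pm\pi$ times the canonical pairing of $X$ with $X^\vee$. If $E/F$ is ramified, put
$$\nu(x)=\tfrac12\langle\Pi x,x\rangle,\qquad\ph=\iota(\Pi),\qquad\mu(x,y)=-\langle x,y\rangle-\nu(y).$$
In both cases ($\nu$.a) follows from the condition on $\Ker\lambda$, and $\nu=\varrho^*\nu_\mX$ at geometric points. Thus the functor of \cite{KR}, which contains $\M$, is contained in our $\N_E$. It therefore coincides with $\M$ on ${\rm Nilp}$, and hence as a formal scheme.

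\smallskip

\noindent b) \emph{The anisotropy condition is needed in Theorem \ref{main}(i).} The deformation in part c) of the proof of Theorem~\ref{main}(ii) exists for every $p$ and $d$; the hypothesis $p\mid d$ was used only for \eqref{kottwitz}. Hence $\Nn$ is always strictly larger than $\M$, although the two have the same geometric points.

\smallskip

\noindent c) \emph{The isogeny $\ph$ is needed for $d\geq3$.} Let $E=F_d$, and take any complete flag of lattices $\pi\BO^d\subset Z_0\subset\dots\subset Z_{d-1}=\BO^d$. Let $M$ be the lattice of matrices whose $i$-th row lies in $\sigma^{-i}(Z_i)$, for $0\leq i<d$. It is a Dieudonn\'e lattice of the same volume as $\mM$. It is stable under $O_E$ and satisfies \eqref{kottwitz}, and $\nu_\mX$ is integral on it and not divisible by $\pi$. But it can be stable under $\Pi$ only if $\sigma(Z_0)\subset Z_1$, and this fails for a general flag when $d\geq3$.

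\end{document}
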